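\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}

\title{Commuting planar polynomial vector fields for arbitrary Newton systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic zero, let $F\in K[x,y]$, and let $\delta_F$ be the derivation attached to the equation $\ddot x=F(x,\dot x)$. Nagloo, Ovchinnikov, and Thompson determined the polynomial derivations that commute with $\delta_F$ when $F$ depends on $x$ alone. We remove this restriction. We list all $F$ for which $\delta_F$ commutes with a transversal polynomial derivation, and we determine the centralizer of $\delta_F$ for every nonlinear $F$. The main case is that of Li\'enard equations $\ddot x+f(x)\dot x+g(x)=0$, which Volokitin and Ivanov left open. We also show that a nonlinear Li\'enard system has no transversal commuting rational vector field unless $\deg g=2\deg f+1$ and the leading coefficients satisfy an explicit arithmetic condition.
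\end{abstract}
\maketitle

\section{Introduction}

A planar polynomial vector field that commutes with a transversal one can be integrated by quadratures, and all of its centers are isochronous. This paper decides when such a second field exists for a Newton system with an arbitrary polynomial force. Let $K$ be a field of characteristic zero and let $F\in K[x,y]$. The equation $\ddot x=F(x,\dot x)$ corresponds to the derivation
\[
\delta_F=y\frac{\partial}{\partial x}+F(x,y)\frac{\partial}{\partial y}.
\]
Write $M_F$ for the space of polynomial derivations that commute with $\delta_F$. Nagloo, Ovchinnikov, and Thompson \cite[Theorem~3.1]{NOT} proved that $M_F=K[H]\delta_F$, with $H$ the Hamiltonian, whenever $F\in K[x]$ and $\deg F\geqslant2$. We determine $M_F$ for every nonlinear $F$. In particular, we show that a nonlinear Li\'enard equation $\ddot x+f(x)\dot x+g(x)=0$ has a transversal commuting polynomial vector field if and only if
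\begin{equation}\label{eq:family}
f=(m+2)cz^m+\alpha,\qquad g=c^2z^{2m+1}+\alpha cz^{m+1}+\beta z+\varepsilon,\qquad z=x-x_0,
\end{equation}
where $m\geqslant1$, the constants $c\neq0$, $\alpha$, $\beta$, $\varepsilon$, $x_0$ lie in $K$, and $\varepsilon=0$ unless $m=1$. For example, $\ddot x+4x^2\dot x+x+x^5=0$ has such a field, while the van der Pol equation and the damped Duffing equation do not.

Besides \cite{NOT}, the closest earlier work is that of Volokitin and Ivanov \cite{VI}. They considered real Newton systems whose linear part at the origin is the harmonic oscillator. Under this assumption, they ruled out transversal commuting polynomial fields for $\deg_yF=2$ and $\deg_yF\geqslant4$, and characterized their existence for $\deg_yF=3$ \cite[Theorems~5--7]{VI}. Our treatment of $\deg_yF\geqslant2$ is their computation, carried out without that assumption. They left the Li\'enard case open, and conjectured that only systems in Sabatini's isochronous class \cite{Sab} can occur there. This class is given by $g=x+x^{-3}\left(\int_0^xsf(s)\,ds\right)^2$ with $f$ odd. Corollary~\ref{cor:real} proves the conjecture for systems with a center, identifies the members of the class that do occur, and shows that the only other examples form one family of foci. In another direction, Efimov, Petravchuk, and Sydorov \cite{EPS} showed that the centralizer of a planar Hamiltonian derivation is free of rank $1$ or $2$ over its ring of constants, and gave a criterion for rank $2$.

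Our main tool, Proposition~\ref{prop:obstruction}, is not restricted to Newton systems. Under a mild hypothesis, it shows that a transversal commuting rational derivation forces the weighted leading form $D^\circ$ of a derivation $D$ to admit a rational solution of $D^\circ(T)=1$. The difficulty is that two transversal derivations can have proportional leading forms. We overcome it by a reduction of closed $1$-forms in the spirit of Ziglin's lemma \cite{Zig}; compare the specialization theorem of Casale and Davy \cite{CD}. For Li\'enard systems, this leaves one possible leading form in each degree, and a Newton polygon argument then controls the lower terms. To find the polynomial first integrals, we use Demina's description of cofactors by Puiseux series. That step overlaps with her work on the integrability of Li\'enard systems \cite{Dem}.

The classification of polynomial commuting fields for Newton systems is complete. For rational commuting fields of Li\'enard systems, we determine exactly which degrees and leading coefficients occur, but we do not classify the lower terms. We also do not treat all planar derivations: a comparable list for them would have to account for the Hamiltonian derivations of Jacobian pairs, and hence for the plane Jacobian conjecture.

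Section~\ref{sec:defs} fixes terminology and constructs the commuting fields for the family~\eqref{eq:family}. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, its complements, Theorems~\ref{thm:centralizer} and~\ref{thm:rational}, and their proofs.

\section{Basic terminology and related results}\label{sec:defs}

By a \emph{derivation} we mean a $K$-derivation of $K(x,y)$. It is \emph{polynomial} if it preserves $K[x,y]$.

\begin{de}
Derivations $D_1$ and $D_2$ are \emph{transversal} if
\[
\det(D_1,D_2):=D_1(x)D_2(y)-D_1(y)D_2(x)\neq0.
\]
As in \cite{NOT}, a polynomial derivation is \emph{integrable} if it commutes with a transversal polynomial derivation. A \emph{first integral} of $D$ is an $h\in K(x,y)$ with $D(h)=0$. A non-zero polynomial $C$ is a \emph{Darboux polynomial} of $D$ with \emph{cofactor} $\kappa\in K[x,y]$ if $D(C)=\kappa C$.
\end{de}

Commutation with a given derivation is a linear condition. Hence integrability and the dimension of $M_F$ do not change when $K$ is extended. Recall also that, for polynomial $D$, factors of Darboux polynomials are Darboux polynomials, and that cofactors add under multiplication. We will use the following known result.

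\begin{theorem}[Nowicki and Nagata \cite{NN}]\label{thm:NN}
The polynomial first integrals of a non-zero polynomial derivation form a ring $K[H]$ for some, possibly constant, $H\in K[x,y]$.
\end{theorem}

\begin{de}
Fix positive rational \emph{weights} $(w_1,w_2)$ and let $E=w_1x\partial_x+w_2y\partial_y$. A rational function, derivation, or rational $1$-form is \emph{homogeneous of weight $j$} if its Lie derivative along $E$ is $j$ times itself. Every non-zero such object $X$ expands as a possibly infinite sum of homogeneous components of decreasing weights, all lying in the discrete group $\Z w_1+\Z w_2$. The first component is the \emph{leading form} $X^\circ$, and its weight is denoted by $\wt X$. We set $\wt0=-\infty$.
\end{de}

Products, brackets, contractions, and the exterior derivative $\dd$ respect this grading. This gives the first two facts below, and Cartan's formula gives the third.
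\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Leading forms of commuting derivations commute. The leading form of a first integral of $D$ is a first integral of $D^\circ$. The leading form of a closed $1$-form is closed.
\item\label{W2} For a $1$-form $\sigma$, we have $\wt\sigma(D)\leqslant\wt\sigma+\wt D$. If $\sigma^\circ(D^\circ)\neq0$, then $\sigma^\circ(D^\circ)$ is the leading form of $\sigma(D)$.
\item\label{W3} A closed homogeneous $1$-form $\sigma$ of weight $j\neq0$ equals $\dd(\sigma(E)/j)$.
\end{enumerate}
For the weights $(1,1)$, we say \emph{degree} instead of weight and write $R$ instead of $E$. Thus linear derivations have degree $0$. If $V$ is a homogeneous derivation of degree $j$ and $h$ is a rational function, then
\begin{equation}\label{eq:bracket}
[hR,V]=jhV-V(h)R.
\end{equation}

The next proposition is the easy direction of the Li\'enard classification. For $\alpha=\varepsilon=0$ and $\beta=1$, it concerns uniformly isochronous systems with homogeneous nonlinearities, for which commuting fields are known (see the survey \cite{CS}).

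\begin{proposition}\label{prop:exist}
If $F=-fy-g$ with $f$ and $g$ as in~\eqref{eq:family}, then $\delta_F$ is integrable.
\end{proposition}

\begin{proof}
If $m=1$, the shape of~\eqref{eq:family} is preserved by translations of $z$. After extending $K$ and moving a root of $g$ to $z=0$, we may therefore assume that $\varepsilon=0$ in all cases. In the coordinates $z$ and $u=y+cz^{m+1}$,
\[
\delta_F=\Lambda-cz^mR,\qquad \Lambda=u\partial_z-(\alpha u+\beta z)\partial_u,\qquad R=z\partial_z+u\partial_u.
\]
Let $S\in K[z,u]$ be homogeneous of degree $m$ and let $e\in K$. By~\eqref{eq:bracket},
\[
[\delta_F,(S+e)R]=\big(\Lambda(S)+mec\,z^m\big)R.
\]
The vanishing of this expression is a system of $m+1$ homogeneous linear equations in $m+2$ unknowns, so it has a non-zero solution $(S,e)$. The derivation $(S+e)R$ is transversal to $\delta_F$ because $\det(\delta_F,R)=u^2+\alpha uz+\beta z^2\neq0$.
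\end{proof}

\begin{ex}
For $\ddot x+4x^2\dot x+x+x^5=0$, we may take $S=x^2+u^2$ and $e=0$. The commuting derivation is
\[
\big(x^2+(y+x^3)^2\big)\big(x\partial_x+(y-2x^3)\partial_y\big).
\]
\end{ex}

\section{Main result}\label{sec:main}

Write $F=\sum_jF_jy^j$ with $F_j\in K[x]$.

\begin{theorem}\label{thm:main}
For every $F\in K[x,y]$, the derivation $\delta_F$ is integrable if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{A} $\deg F\leqslant1$;
\item\label{B} $F\in K[y]$ and $\deg F\geqslant2$;
\item\label{C} $F=-fy-g$ with $f$ and $g$ as in~\eqref{eq:family};
\item\label{D} $\deg_yF=3$ and
\[
F=\frac{qp'+G(p)}{q^2}\,y^3+\frac{q'+G'(p)}{q}\,y^2+\frac{G''(p)}{2}\,y+\frac{G'''(p)}{6}\,q
\]
for some $p,q\in K[x]$ and $G\in K[X]$ with $q\neq0$, $G\neq0$, and $\deg G\leqslant3$.
\end{enumerate}
\end{theorem}

A transversal commuting derivation is $\partial_x$ in case~\ref{B}, the one from Proposition~\ref{prop:exist} in case~\ref{C}, and $P\partial_x+\delta_F(P)\partial_y$ with $P=py+q$ in case~\ref{D}.

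\begin{theorem}\label{thm:centralizer}
Let $\deg F\geqslant2$.
\begin{enumerate}
\item If $\delta_F$ is integrable, then $\dim_KM_F=2$, with the following exception: $\dim_KM_F=4$ if
\begin{equation}\label{eq:four}
\deg_yF=3,\qquad F_0=0,\qquad F_1\in K,\qquad 2F_2'+F_2^2=4F_1F_3.
\end{equation}
\item If $\delta_F$ is not integrable, then $M_F=K[H]\delta_F$, where
\begin{itemize}
\item $H=y^2-2\int F\,dx$ if $F\in K[x]$;
\item $H=(y-\mu\phi)^\mu(y+\lambda\phi)^\lambda$ if $F=(\mu-\lambda)\phi'y+\mu\lambda\phi\phi'$ for some $\phi\in K[x]$ and coprime integers $\mu>\lambda\geqslant0$;
\item $H=1$ in all other cases.
\end{itemize}
\end{enumerate}
\end{theorem}

The first item of (2) is the main theorem of \cite{NOT}. By the next theorem, those systems do not even have a transversal commuting rational derivation.

\begin{theorem}\label{thm:rational}
Let $F=-fy-g$, where $f,g\in K[x]$ and $\deg F\geqslant2$. If $\delta_F$ commutes with a transversal derivation of $K(x,y)$, then $m:=\deg f\geqslant1$, $\deg g=2m+1$, and
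\begin{equation}\label{eq:ratio}
\frac{\lc g}{(\lc f)^2}=\frac{k(km+k-m)}{(2km+2k-m)^2}
\end{equation}
for some integer $k\geqslant1$. Conversely, if $f$ and $g$ are monomials satisfying these conditions, then such a derivation exists.
\end{theorem}

For real systems in the normalization of \cite{VI}, we obtain the following.

\begin{corollary}\label{cor:real}
Let $f,g\in\mathbb{R}[x]$ with $f(0)=g(0)=0$ and $g'(0)=1$. The system $\dot x=y$, $\dot y=-fy-g$ has a transversal commuting polynomial derivation if and only if
\[
f=(m+2)cx^m,\qquad g=x+c^2x^{2m+1}
\]
for some $m\geqslant1$ and $c\in\mathbb{R}$. For $c\neq0$, the origin is a center if and only if $m$ is odd.
\end{corollary}

\begin{proof}
Only cases~\ref{A} and~\ref{C} of Theorem~\ref{thm:main} can occur, and~\ref{A} gives $c=0$. In case~\ref{C} with $m=1$, we may take $x_0=0$. If $m\geqslant2$ and $x_0\neq0$, then $f(0)=g(0)=0$ gives $g'(0)=-m^2c^2x_0^{2m}<0$, which is excluded. So $x_0=0$, and then $\alpha=\varepsilon=0$ and $\beta=1$. For odd $m$, the equation is invariant under $(x,t)\mapsto(-x,-t)$, so the origin is a center. For even $m$, it is not, because $\delta_F(x^2+u^2)=-2cx^m(x^2+u^2)$ has constant sign, where $u=y+cx^{m+1}$.
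\end{proof}

We now prove the three theorems, writing $\delta=\delta_F$. Case~\ref{A} is immediate. Indeed, let $F=-\alpha y-\beta x-\varepsilon$. A transversal commuting derivation is $(x+\varepsilon/\beta)\partial_x+y\partial_y$ if $\beta\neq0$, is $\partial_x$ if $\beta=0$ and $F\neq0$, and is $x\partial_x+y\partial_y$ if $F=0$. The remaining cases are divided as follows.
\begin{itemize}
\item If $\deg_yF\geqslant2$, Theorems~\ref{thm:main} and~\ref{thm:centralizer} hold. (Lemmas~\ref{lem:lowdeg}, \ref{lem:high})
\item Theorem~\ref{thm:rational} holds. (Proposition~\ref{prop:obstruction}, Lemma~\ref{lem:leading})
\item If a nonlinear Li\'enard system is integrable, then $\dim_KM_F=2$ and~\ref{C} holds. (Lemmas~\ref{lem:gamma}, \ref{lem:polygon}, \ref{lem:lower})
\item If it is not integrable, then $M_F=K[H]\delta$ with $H$ as stated. (Lemma~\ref{lem:integrals})
\end{itemize}

\begin{lemma}\label{lem:lowdeg}
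Let $n=\deg_yF\geqslant2$. Then $M_F$ consists of the derivations $\gamma=P\partial_x+\delta(P)\partial_y$ with $P=py+q$, where $p,q\in K[x]$ satisfy, for all $j\geqslant0$,
\begin{equation}\tag{$e_j$}
qF_j'+(j-1)q'F_j+(j-4)p'F_{j-1}=\begin{cases}q''&\text{if }j=2,\\ p''&\text{if }j=3,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $\det(\delta,\gamma)=p'y^3+q'y^2-qF$.
\end{lemma}

\begin{proof}
Let $P=\gamma(x)$. The condition $[\delta,\gamma]=0$ says that $\gamma(y)=\delta(P)$ and
\begin{equation}\label{eq:var}
\delta^2(P)-\partial_y(F)\,\delta(P)-\partial_x(F)\,P=0.
\end{equation}
Suppose that $P=py^r+\ldots$ with $r=\deg_yP\geqslant2$. If $n\geqslant3$, the coefficient of $y^{r+2n-2}$ in~\eqref{eq:var} is $r(r-1)F_n^2p\neq0$. If $n=2$, the coefficient of $y^{r+2}$ is
\[
p''+(2r-1)F_2p'+(r-1)F_2'p+r(r-1)F_2^2p.
\]
This is non-zero because the last term has larger degree than the others. Hence $P=py+q$, and~\eqref{eq:var} becomes
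\[
p''y^3+q''y^2+(3p'y+q')F=q\,\partial_x(F)+(p'y^2+q'y)\,\partial_y(F).
\]
Comparing the coefficients of $y^j$ gives $(e_j)$. The determinant is $y\delta(P)-FP$.
\end{proof}

\begin{lemma}\label{lem:high}
Theorems~\ref{thm:main} and~\ref{thm:centralizer} hold if $n=\deg_yF\geqslant2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lowdeg}, $M_F/K\delta$ is isomorphic to the space $W$ of pairs $(p',q)$ that satisfy all $(e_j)$.

Let $n\neq3$. Equation $(e_{n+1})$ reads $p'F_n=0$ if $n\geqslant4$, and $p''=-F_2p'$ if $n=2$. In both cases $p'=0$. Now $(e_n)$ says that $q^{n-1}F_n$ is constant if $n\geqslant4$, and that $qF_2-q'$ is constant if $n=2$. In both cases $q\in K$, and the system reduces to $qF_j'=0$ for all $j$. Thus $M_F=K\delta\oplus K\partial_x$ if $F\in K[y]$, and $M_F=K\delta$ otherwise.

Let $n=3$. Only the following equations are non-trivial:
\[
qF_0'=q'F_0,\qquad qF_1'=3p'F_0,\qquad (qF_2-q')'=2p'F_1,\qquad qF_3'+2q'F_3=p''+p'F_2.
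\]
If $q\neq0$, we integrate them in turn, multiplying the last one by $q$ first. We find that they are equivalent to
\[
F_0=c_0q,\qquad F_1=3c_0p+c_1,\qquad qF_2=q'+G'(p),\qquad q^2F_3=qp'+G(p)
\]
for some $G=c_0X^3+c_1X^2+c_2X+c_3\in K[X]$. This is the formula in~\ref{D}. It gives
\[
\det(\delta,\gamma)=-y^3G(p+q/y)/q,
\]
so~\ref{D} implies integrability.

Conversely, let $(p',q)$ be a non-zero element of $W$. If $q\neq0$ and $G\neq0$, then~\ref{D} holds. If $q\neq0$ and $G=0$, then $q\mid q'$, so $q\in K$ and $F=F_3y^3$. If $q=0$, the equations give $F_0=F_1=0$ and $p''=-F_2p'$, so again $F=F_3y^3$. Such an $F$ satisfies~\ref{D} with $q=G=1$ and $p'=F_3-1$. Hence $W\neq0$ if and only if~\ref{D} holds.

It remains to show that $\dim W=3$ under~\eqref{eq:four} and $\dim W\leqslant1$ otherwise.
\begin{itemize}
\item If $F_0\neq0$, then $q\in KF_0$ by $(e_0)$, and $q$ determines $p'$ by $(e_1)$.
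\item If $F_0=0$ and $F_1\notin K$, then $q=0$ by $(e_1)$ and $p'=0$ by $(e_2)$.
\item If $F_0=0$ and $F_1\in K\setminus\{0\}$, then $q$ determines $p'$ by $(e_2)$, and $(e_3)$ becomes $2q'''=2Uq'+U'q$ with $U=2F_2'+F_2^2-4F_1F_3$. For $U=0$, the solution space has dimension $3$. For $U\neq0$, comparing degrees gives $q\in K$.
\item If $F_0=F_1=0$ and $F_2\neq0$, then $q\in K$ by $(e_2)$, and $q$ determines $p'$ by $(e_3)$. Here~\eqref{eq:four} fails.
\item If $F_0=F_1=F_2=0$, the equations are $q''=0$ and $p''=qF_3'+2q'F_3$, so $\dim W=3$.\qedhere
\end{itemize}
\end{proof}

Before turning to Li\'enard systems, we prove a general obstruction.

\begin{proposition}\label{prop:obstruction}
Fix weights and let $D$ be a derivation of weight $\nu$. Assume that
\begin{itemize}
\item $D^\circ$ is transversal to $E$;
\item $D^\circ$ has no non-zero homogeneous first integral of weight $\nu$;
\item $D$ commutes with a transversal derivation $\gamma$.
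\end{itemize}
Then there is a homogeneous $T\in K(x,y)$ of weight $-\nu$ such that $D^\circ(T)=1$.
\end{proposition}

\begin{proof}
The second assumption implies that $\nu\neq0$. Define rational $1$-forms $\tau$ and $\omega$ by $\tau(D)=\omega(\gamma)=1$ and $\tau(\gamma)=\omega(D)=0$. They are closed because $[D,\gamma]=0$. It suffices to find a closed form $\sigma$ with $\sigma^\circ(D^\circ)=1$. Indeed, $\sigma^\circ$ then has weight $-\nu$ and equals $\dd T$ by~\ref{W1} and~\ref{W3}.

A homogeneous first integral of $D^\circ$ of weight $0$ is killed by both $E$ and $D^\circ$, so it lies in $K$. Hence the non-zero homogeneous first integrals are either the non-zero constants, or the functions $cI^a$ with $c\in K\setminus\{0\}$ and $a\in\Z$, for a single $I$ of weight $\ell>0$. In the second case, $\nu\notin\ell\Z$.

Let $\theta$ be a closed homogeneous form with $\theta(D^\circ)=0$. It is determined by $\theta(E)$. Since $[E,D^\circ]=\nu D^\circ$, we have $0=\dd\theta(D^\circ,E)=D^\circ(\theta(E))$. So $\theta(E)$ is a homogeneous first integral of $D^\circ$.

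Suppose first that all homogeneous first integrals are constant. Then every $\theta$ as above is a constant multiple of $\omega^\circ$. The forms in $\tau+K\omega$ have weight at least $-\nu$ by~\ref{W2}; let $\sigma$ be one of least weight. By minimality $\sigma^\circ(D^\circ)\neq0$, so $\sigma^\circ(D^\circ)=1$ by~\ref{W2}.

Now suppose that $I$ exists. Every $\theta$ as above is then of the form $cI^a\dd I$. Let $J$ be a rational function with $J^\circ=I$. If $\sigma$ is closed and $\sigma^\circ(D^\circ)=0$, we can lower the weight of $\sigma$ by subtracting a form $cJ^a\dd J$ of the same weight. We call this step a \emph{reduction}.

We choose $J$ as follows. Start with $J=I$, so that $\wt D(J)<\ell+\nu$. If $D(J)^\circ=D^\circ(S)$ for some homogeneous $S$, then $\wt S<\ell$. Replacing $J$ by $J-S$ then preserves $J^\circ$ and lowers $\wt D(J)$. After finitely many steps, we are in one of two cases.

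\smallskip
\noindent\underline{Case 1: $\wt D(J)<\ell-\wt\tau$.}
Apply reductions to $\tau$ as long as possible. Each subtracted form $cJ^a\dd J$ has weight $(a+1)\ell\leqslant\wt\tau$, so $J^aD(J)$ has negative weight. Thus every form $\sigma$ obtained in this way satisfies $\sigma(D)^\circ=1$, and so $\wt\sigma\geqslant-\nu$. The process therefore stops, and the last form satisfies $\sigma^\circ(D^\circ)=1$.

\smallskip
\noindent\underline{Case 2: $D(J)\neq0$, and $\rho:=D(J)^\circ$ is not $D^\circ(S)$ for any homogeneous $S$.}
We observe that
\begin{equation}\label{eq:obs}
\text{a closed homogeneous form $\theta$ with $\theta(D^\circ)=cI^a\rho\neq0$ has weight $0$.}
\end{equation}
Otherwise $\theta=\dd S$ by~\ref{W3}, and $\rho=D^\circ(S/(cI^a))$.

Apply reductions to $\omega$. At least one is possible because $\omega(D)=0$; say it subtracts $cJ^a\dd J$. Later reductions involve smaller exponents, so each resulting form takes on $D$ a value with leading form $-cI^a\rho$. By~\ref{W2}, the process stops at a form $\omega_1$ with $\omega_1^\circ(D^\circ)=-cI^a\rho$. By~\eqref{eq:obs}, $\wt\omega_1=0$. Hence $\wt(I^a\rho)=\nu$, and in particular $\wt\rho\notin\ell\Z$.

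Let $Z$ be the $K$-span of $\omega$ and of the forms $J^b\dd J$, $b\in\Z$. For $\sigma\in\tau+Z$, we have $\sigma(D)=1+\psi(J)D(J)$ for a Laurent polynomial $\psi$. The second summand cannot have weight $0$, because $\wt\rho\notin\ell\Z$. So $\sigma(D)^\circ$ is either $1$ or a function $c_1I^b\rho$ of positive weight, and $\wt\sigma\geqslant-\nu$.

Choose $\sigma\in\tau+Z$ of least weight. It admits no reduction, so $\sigma^\circ(D^\circ)=\sigma(D)^\circ$. Suppose that this is $c_1I^b\rho$. Then $\wt\sigma=0$ by~\eqref{eq:obs}, and $b=a$ by comparing weights. The form $\sigma+(c_1/c)\omega_1\in\tau+Z$ then either has negative weight, or has weight $0$ and admits a reduction. Both contradict the choice of $\sigma$. Hence $\sigma^\circ(D^\circ)=1$.
\end{proof}

The following consequence is not needed below. It extends the non-existence result of \cite{NOT} beyond Newton systems, for instance to all Hamiltonians $P(x)+Q(y)$ with $\deg P,\deg Q\geqslant2$ not both equal to $2$.

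\begin{corollary}
Let $H\in K[x,y]$ be squarefree and homogeneous of weight $N>w_1+w_2$. A derivation $D$ with $D^\circ=\partial_y(H)\partial_x-\partial_x(H)\partial_y$ commutes with no transversal derivation of $K(x,y)$.
\end{corollary}

\begin{proof}
We may assume that the weights are integers. We have $0<\nu=N-w_1-w_2<N$ and $\det(D^\circ,E)=NH$. A non-zero homogeneous first integral $h$ of $D^\circ$ of weight $\nu$ would satisfy $h^N\in KH^\nu$, which is impossible as $H$ is squarefree. By Proposition~\ref{prop:obstruction}, it suffices to rule out a homogeneous $T$ of weight $-\nu$ with $D^\circ(T)=1$.

Every irreducible factor of the denominator of such a $T$ is a Darboux polynomial of both $D^\circ$ and $E$, and so divides $\det(D^\circ,E)$. Let $l\geqslant1$ be minimal such that $S=H^lT$ is a polynomial, and let $C$ be an irreducible factor of $H$ that does not divide $S$. On the function field of the curve $C=0$, the derivation $D^\circ$ is non-zero because $H$ is squarefree, and it kills $S$ because $D^\circ(S)=H^l$. So the image of $S$ is algebraic over $K$, and is killed by $E$ as well. This contradicts $E(S)=(lN-\nu)S$.
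\end{proof}

From now on, $F=-fy-g$ with $f,g\in K[x]$ and $\deg F\geqslant2$. We use the weights $(1,w)$, where
\[
w=\max\big\{\deg f+1,\ \tfrac12(\deg g+1)\big\}>1.
\]
Then $\delta$ has weight $\nu=w-1$, and
\[
\delta^\circ=y\partial_x-(ax^{w-1}y+bx^{2w-1})\partial_y,\qquad (a,b)\neq(0,0),
\]
where $a=0$ if $w\notin\Z$. Computing in $\overline K(x^{1/2},y)$ when necessary, put
\[
v=y/x^w,\qquad Q=wv^2+av+b=w(v-v_1)(v-v_2),\qquad L_i=y-v_ix^w.
\]
Then $\det(\delta^\circ,E)=wL_1L_2\neq0$. A homogeneous function of weight $j$ has the form $x^j\varphi(v)$ with $\varphi$ rational, and
\begin{equation}\label{eq:action}
\delta^\circ\big(x^j\varphi(v)\big)=x^{j+\nu}\big(jv\varphi-Q\varphi'\big).
\end{equation}

\begin{lemma}\label{lem:leading}
\leavevmode
\begin{enumerate}
\item If $\delta^\circ$ has a non-zero homogeneous first integral of weight $j\neq0$, then $j\in w\Z$ and $v_1\neq v_2$. The first integral is a constant multiple of $L_1^{e_1}L_2^{e_2}$, where $e_1,e_2\in\Z$ and $e_1v_2+e_2v_1=0$.
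\item There is a homogeneous $T$ of weight $-\nu$ with $\delta^\circ(T)=1$ if and only if, for some integer $k\geqslant1$ and some ordering of the roots,
\begin{equation}\label{eq:roots}
v_1\neq0\quad\text{and}\quad v_2=\Big(1-\frac{\nu}{kw}\Big)v_1.
\end{equation}
In this case, $T$ has a pole of order $k$ along $L_1=0$. If $k=1$, then $T=x/L_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:action}, $\varphi'/\varphi=jv/Q$. If $v_1=v_2$, then $v_1\neq0$ and the right-hand side has a double pole, which is impossible. So $\varphi$ is a constant multiple of $(v-v_1)^{e_1}(v-v_2)^{e_2}$, where the residues
\[
e_1=\frac{jv_1}{w(v_1-v_2)},\qquad e_2=\frac{jv_2}{w(v_2-v_1)}
\]
are integers. Their sum is $j/w$, and $e_1v_2+e_2v_1=0$.

(2) For $T=x^{-\nu}\varphi(v)$, the equation is $Q\varphi'+\nu v\varphi=-1$. If $\varphi$ has degree $e$ at infinity, the left-hand side has degree $e+1$, because $we+\nu\neq0$. Hence $e=-1$, and $\varphi$ has a finite pole, say of order $k$. This pole must be a root of $Q$; call it $v_1$. For every $i$, the operator $\varphi\mapsto Q\varphi'+\nu v\varphi$ sends
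\begin{equation}\label{eq:operator}
(v-v_1)^{-i}\ \longmapsto\ (\nu-iw)(v-v_1)^{1-i}+\big(\nu v_1-iw(v_1-v_2)\big)(v-v_1)^{-i}.
\end{equation}
Therefore $\nu v_1=kw(v_1-v_2)$. Since $v_1$ and $v_2$ are not both zero, this gives~\eqref{eq:roots}.

Conversely, assume~\eqref{eq:roots}. Then $a=-w(v_1+v_2)\neq0$, so $w\in\Z$ and $v_1,v_2\in K$. By~\eqref{eq:operator}, the operator maps the span of the $(v-v_1)^{-i}$ with $1\leqslant i\leqslant k$ to the span of those with $0\leqslant i\leqslant k-1$. Its matrix is triangular with non-zero diagonal entries $\nu-iw$, so $-1$ is in the image. For $k=1$, the solution is $\varphi=1/(v-v_1)$. Finally, $T$ is unique by (1), since $\nu\notin w\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Since $\nu\notin w\Z$, Lemma~\ref{lem:leading}(1) shows that Proposition~\ref{prop:obstruction} applies to $\delta$. So~\eqref{eq:roots} holds. Then $a=-w(v_1+v_2)$ and $b=wv_1v_2$ are both non-zero. Hence $m=\deg f=w-1$, $\deg g=2m+1$, and $b/a^2=k(kw-m)/(2kw-m)^2$, which is~\eqref{eq:ratio}. Conversely, for monomials satisfying~\eqref{eq:ratio}, we have $\delta=\delta^\circ$, and~\eqref{eq:roots} holds. Then $E+mT\delta$ is transversal to $\delta$ and commutes with it.
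\end{proof}

In the next three lemmas, we assume that $\delta$ is integrable. Thus~\eqref{eq:roots} holds, $\nu=m\geqslant1$, and $w=m+1$.

\begin{lemma}\label{lem:gamma}
We have $\dim_KM_F=2$, and there is a non-zero $c\in K$ with $a=(m+2)c$ and $b=c^2$. In the coordinates $x$ and $u=y+cx^{m+1}$, some $\gamma\in M_F$ has leading form $u^mR$, where $R=x\partial_x+u\partial_u$.
\end{lemma}

\begin{proof}
Let $0\neq\gamma\in M_F$, and write $\gamma^\circ=h_1E+h_2\delta^\circ$ with $h_1$ and $h_2$ homogeneous. The relation $[\delta^\circ,\gamma^\circ]=0$ means that
\[
\delta^\circ(h_1)=0\quad\text{and}\quad\delta^\circ(h_2)=mh_1.
\]
By Lemma~\ref{lem:leading}(1), every homogeneous first integral of $\delta^\circ$ is a constant multiple of $L_1^{e_1}L_2^{e_2}$ with $e_2=-\rho e_1$, where $\rho=1-m/(kw)$ and $0<\rho<1$. In particular, it is constant if it is a polynomial.

Suppose that $h_1=0$. Since $b\neq0$, the two components of $\delta^\circ$ are coprime. So $h_2$ is a polynomial first integral, and $\gamma^\circ\in K\delta^\circ$.

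Suppose that $h_1\neq0$. After scaling, $h_1=L_1^{e_1}L_2^{e_2}$. The weight of the first integral $h_2-mh_1T$ is not in $w\Z$, so this first integral vanishes. Hence
\[
\gamma^\circ=h_1(E+mT\delta^\circ).
\]
Since $\gamma^\circ(x)=h_1(x+mTy)$ is a polynomial, $e_1\geqslant k$, and so $e_2<0$. Since $\det(\delta^\circ,\gamma^\circ)=wh_1L_1L_2$ is a polynomial, $e_2=-1$. Thus $e_1=1/\rho=kw/(kw-m)$ is an integer greater than $1$. This forces $kw\leqslant2m$, so $k=1$ and $e_1=w$.

Put $c=-v_1$. Then $v_2=-c/w$, $a=(m+2)c$, and $b=c^2$. Moreover,
\[
L_1=u,\qquad wL_2=wu-mcx^w,\qquad T=x/u,\qquad \delta^\circ=u\partial_x-cx^mR.
\]
Substituting, we get $E+mT\delta^\circ=(wL_2/u)R$, and so $\gamma^\circ=wu^mR$.

Thus every leading form of an element of $M_F$ is a constant multiple of $\delta^\circ$ or of $u^mR$, and $\dim_KM_F\leqslant2$. As $M_F\neq K\delta$, both kinds occur.
\end{proof}

Fix $\gamma$ as in Lemma~\ref{lem:gamma}, and put $h=-cx^m$. We now allow $u=y+\Phi$, where $\Phi\in K[x]$ is any polynomial with leading term $cx^{m+1}$. In the coordinates $(x,u)$, with weights $(1,w)$, the leading form of $\gamma$ is still $u^mR$. We have
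\begin{equation}\label{eq:shape}
\delta(x)=u-\Phi,\qquad\delta(u)=Au+B,\qquad f=\Phi'-A,\qquad g=-\Phi A-B,
\end{equation}
where $A,B\in K[x]$, the leading term of $A$ is $h$, and $\deg B\leqslant2m$.

\begin{lemma}\label{lem:polygon}
One can choose $\Phi$ so that $\deg B\leqslant m$ and so that, for the weights $(1,1)$ on $(x,u)$, the leading forms of $\delta$ and $\gamma$ are $hR$ and $SR$, respectively. Here $S=u^m+\ldots\in K[x,u]$ is homogeneous of degree $m$.
\end{lemma}

\begin{proof}
Adding $tx^i$ to $\Phi$, where $t\in K$ and $2\leqslant i\leqslant m$, changes $B$ by $tc(1-i)x^{m+i}$ plus lower terms. Doing this for $i=m,\ldots,2$, we arrange that $\deg B\leqslant m+1$.

We say that $x^iu^j(c_1x\partial_x+c_2u\partial_u)$ has \emph{bidegree} $(i,j)$. In a polynomial derivation, all bidegrees satisfy $i,j\geqslant-1$. The bidegrees in $\delta$ are among $(-1,1)$, $(i,0)$ with $i\leqslant m$, and $(i,-1)$ with $i\leqslant m+1$. Hence, for the weights $(1,s)$ with $1<s<w$, the leading form of $\delta$ is $hR$.

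Every bidegree in $\gamma$ other than $(0,m)$ satisfies $i+wj<wm$. Thus either $j<m$ or $(i,j)=(-1,m)$. Suppose that one of them has $i+j>m$. Let $s$ be the maximum of $i/(m-j)$ over the bidegrees in $\gamma$ with $j<m$. Then $1<s<w$. For the weights $(1,s)$, the leading form of $\gamma$ contains a non-zero component $V$ whose bidegree $(i,j)$ attains this maximum, and so has $i+j>m$. Since $hR$ has a single bidegree, \ref{W1} gives $[hR,V]=0$. By~\eqref{eq:bracket}, $(i+j)hV=V(h)R$. So $V=h_1R$ for some non-zero function $h_1$, and $V(h)=mh_1h$. Hence $i+j=m$, a contradiction.

Therefore $\gamma$ has degree $m$. Its component $\gamma_m$ of degree $m$ contains $u^mR$ and commutes with $hR+b_0x^{m+1}\partial_u$, where $b_0$ is the coefficient of $x^{m+1}$ in $B$. By~\eqref{eq:bracket},
\[
[hR,\gamma_m](x)=(mh-xh')\gamma_m(x)=0.
\]
Applying the commutation relation to $x$, we are left with $b_0x^{m+1}\partial_u(\gamma_m(x))=0$. Since $\gamma_m(x)$ contains $xu^m$, we get $b_0=0$. Now $[hR,\gamma_m]=0$, and~\eqref{eq:bracket} shows that $\gamma_m=SR$. Here $S$ is a polynomial because $Sx$ and $Su$ are.
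\end{proof}

\begin{lemma}\label{lem:lower}
The polynomials $f$ and $g$ have the form~\eqref{eq:family}.
\end{lemma}

\begin{proof}
Let $m=1$. Then $\Phi=cx^2+\phi_1x+\phi_0$, $A=-cx+a_0$, and $\deg B\leqslant1$. By~\eqref{eq:shape}, $f$ and $g$ have the required form with $x_0=0$ and $\alpha=\phi_1-a_0$.

Let $m\geqslant2$. Denote by $\delta_j$ and $\gamma_j$, $-1\leqslant j\leqslant m$, the components of degree $j$ in the coordinates $(x,u)$. For $1\leqslant j<m$, formula~\eqref{eq:shape} gives
\begin{equation}\label{eq:deltaj}
\delta_j=x^j\big(a_1x\partial_x+(a_2u+a_3x)\partial_u\big)
\end{equation}
with constants $a_1,a_2,a_3$ depending on $j$. Translations of $x$ and $u$ preserve~\eqref{eq:shape} and the conclusions of Lemma~\ref{lem:polygon}. For $j=m-1$, the substitution $(x,u)\mapsto(x+x_0,u+u_0)$ changes $(a_1,a_2,a_3)$ into
\[
\big(a_1-(m+1)cx_0,\ a_2-mcx_0,\ a_3-cu_0\big).
\]
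We may therefore assume that $a_1=a_2$ and $a_3=0$ for $j=m-1$.

Put $\xi=u/x$ and $r=S/h$, so that $r$ is a polynomial of degree exactly $m$ in $\xi$. Let $j<m$ and $j\neq0$, and suppose that
\begin{equation}\label{eq:component}
[hR,\gamma_j]+[\delta_j,SR]=0.
\end{equation}
By~\eqref{eq:bracket}, this reads $j(h\gamma_j-S\delta_j)=(\gamma_j(h)-\delta_j(S))R$. Hence $\gamma_j-r\delta_j$ is a multiple of $R$. Substituting back, we obtain
\begin{equation}\label{eq:gammaj}
\gamma_j=r\delta_j+\frac{\delta_j(r)}{m-j}R,\qquad\det(R,\gamma_j)=r\det(R,\delta_j).
\end{equation}

We show by descending induction that $\delta_j=\gamma_j=0$ for $1\leqslant j<m$. Assume that this holds for all indices strictly between $j$ and $m$. Then the component of $[\delta,\gamma]$ of degree $m+j$ gives~\eqref{eq:component}. By~\eqref{eq:deltaj} and~\eqref{eq:gammaj},
\[
\det(R,\gamma_j)=x^{j+2}\,r\cdot\big((a_2-a_1)\xi+a_3\big).
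\]
This is a polynomial in $x$ and $u$, so its degree in $\xi$ is at most $j+2$. If $j\leqslant m-2$, this forces $a_1=a_2$. If $j=m-1$, we have arranged the same equality. Hence $\delta_j(\xi)=a_3x^j$, and
\[
\gamma_j(u)=x^{j+1}\Big((a_2\xi+a_3)r+\frac{a_3}{m-j}\,\xi\,\frac{dr}{d\xi}\Big).
\]
The expression in parentheses must have degree at most $j+1\leqslant m$ in $\xi$. Its coefficient of $\xi^{m+1}$ gives $a_2=0$. If $j\leqslant m-2$, its coefficient of $\xi^m$ gives $a_3\big(1+\frac{m}{m-j}\big)=0$. If $j=m-1$, we already have $a_3=0$. So $\delta_j=0$, and $\gamma_j=0$ by~\eqref{eq:gammaj}. This completes the induction.

Only the components of degrees $m$, $0$, and $-1$ remain. Since $m\geqslant2$, the component of $[\delta,\gamma]$ of degree $m-1$ gives~\eqref{eq:component} for $j=-1$. As $S$ is coprime to $x$, formula~\eqref{eq:gammaj} shows that $x^m$ divides the linear form $\det(R,\delta_{-1})$. So $\delta_{-1}=0$.

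We have shown that $\Phi=cx^{m+1}+\phi_1x$, $A=-cx^m+a_0$, and $B=b_1x$. By~\eqref{eq:shape}, we obtain~\eqref{eq:family} with $\alpha=\phi_1-a_0$, $\beta=-\phi_1a_0-b_1$, and $\varepsilon=0$.
\end{proof}

Together with Proposition~\ref{prop:exist}, this proves Theorem~\ref{thm:main} and Theorem~\ref{thm:centralizer}(1). It remains to treat the Li\'enard systems that are not integrable.

\begin{lemma}\label{lem:integrals}
If $F=-fy-g$, $\deg F\geqslant2$, and $\delta$ is not integrable, then $M_F=K[H]\delta$ with $H$ as in Theorem~\ref{thm:centralizer}\textup{(2)}.
\end{lemma}

\begin{proof}
The elements of $M_F$ are the derivations $h\delta$, where $h$ is a first integral such that $hy$ and $hF$ are polynomials.

If $g=0$, write $F=\phi'y$ and $H=y-\phi$, which is the case $(\mu,\lambda)=(1,0)$. In the coordinates $(x,H)$, we have $\delta=(H+\phi)\partial_x$, so $h\in K(H)$. The denominator of $h$ divides $y=H+\phi(x)$, so it is constant, and $h\in K[H]$.

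Let $g\neq0$. Then $y$ and $F$ are coprime, so $h$ is a polynomial. We must therefore find the ring of polynomial first integrals. We work over $\overline K$, and suppose that this ring is $\overline K[H]$ with $H$ non-constant (Theorem~\ref{thm:NN}). Comparing the highest powers of $y$ in $\delta(C)=\kappa C$ shows that $\kappa\in\overline K[x]$ and that the leading coefficient of $C$ in $y$ is constant. We take all Darboux polynomials, including $H$, to be monic in $y$.

\smallskip
\noindent\underline{Step 1.} \emph{The cofactors of the factors of all $H-t$, $t\in\overline K$, span a $\mathbb{Q}$-vector space of dimension at most $1$.}

By Lemma~\ref{lem:leading}(1), $H^\circ=L_1^{e_1}L_2^{e_2}$ with $e_1,e_2\geqslant0$, $v_1\neq v_2$, and $e_1v_2+e_2v_1=0$. If $e_i>0$, then $v_i\neq0$, and $v_{3-i}/v_i=-e_{3-i}/e_i$ is a non-positive rational number.

Factor an irreducible factor $C$ of $H-t$ as $\prod(y-Y)$ over the field of Puiseux series in $1/x$. Each root $Y$ has leading term $v_ix^w$ for some $i$ with $e_i>0$. Since $C$ is a Darboux polynomial with simple roots, $YY'+fY+g=0$. Hence $\delta(y-Y)=-(f+Y')(y-Y)$, and the cofactor of $C$ is $-\sum(f+Y')$.

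Let $Y\neq\widetilde Y$ be two such roots with the same $i$, possibly for different $t$. Then
\[
\frac{(Y-\widetilde Y)'}{Y-\widetilde Y}=\frac{g}{Y\widetilde Y}.
\]
Comparing the coefficients of $x^{-1}$ gives $\deg(Y-\widetilde Y)=b/v_i^2=wv_{3-i}/v_i\leqslant0$. So $Y'-\widetilde Y'$ has negative degree. Therefore the sum $\kappa_i$ of the terms of non-negative degree in $-(f+Y')$ depends only on $i$. Put $\kappa_i=0$ if $e_i=0$. Every cofactor in question is a polynomial, so it lies in $\Z\kappa_1+\Z\kappa_2$. The cofactor of $H$ gives the non-trivial relation $e_1\kappa_1+e_2\kappa_2=0$, which proves the claim.

\smallskip
\noindent\underline{Step 2.} \emph{At most one $H-t$ is reducible, and a reducible one has at least two distinct irreducible factors.}

A non-constant proper factor of $H-t$ does not lie in $\overline K[H]$, so its cofactor is non-zero. The cofactors of the irreducible factors of $H-t$, counted with multiplicity, add up to zero. Hence a reducible $H-t$ has irreducible factors whose cofactors have opposite signs on the line from Step~1.

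Suppose that $H-t$ and $H-\tilde t$ are reducible and $t\neq\tilde t$. Choose irreducible factors $C$ of $H-t$ and $\widetilde C$ of $H-\tilde t$ whose cofactors have opposite signs. Then $C^i\widetilde C^j\in\overline K[H]$ for some $i,j>0$. An element of $\overline K[H]$ that is divisible by $C$ is divisible by $H-t$. But $H-t$ has an irreducible factor other than $C$ and $\widetilde C$, a contradiction. Adding a constant to $H$, we may assume that $H-t$ is irreducible for all $t\neq0$.

\smallskip
\noindent\underline{Step 3.} Since $\delta(H)=0$ and $y\nmid F$, there is a polynomial $N$ with
\[
\partial_yH=yN,\qquad\partial_xH=-FN.
\]
If $C$ is an irreducible factor of $N$, then $H$ takes a constant value $t$ on $C=0$, and $C^2$ divides $H-t$. By Step~2, $t=0$.

Write $H=\prod C_i^{n_i}$ with distinct irreducible $C_i$. The exact power of $C_i$ dividing $\partial_yH$ is $n_i-1$, and $C_i\neq y$ because $g\neq0$. Hence $N$ is a constant multiple of $\prod C_i^{n_i-1}$. Comparing degrees in $y$ gives $\sum\deg_yC_i=2$.

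If $H$ is squarefree, then $N=2$. Hence $f=0$, and $H=y^2-2\int F\,dx$ up to an additive constant.

Otherwise, Step~2 gives $H=(y-\phi_1)^\mu(y-\phi_2)^\lambda$ with $\phi_1,\phi_2\in\overline K[x]$ and $\mu\geqslant\lambda\geqslant1$. The exponents are coprime because $H$ generates the ring of polynomial first integrals, and so $\mu>\lambda$. The condition $y\mid\partial_yH$ means that $\mu\phi_2+\lambda\phi_1=0$. Writing $\phi_1=\mu\phi$ and $\phi_2=-\lambda\phi$, we find that
\[
F=-\partial_x(H)/N=(\mu-\lambda)\phi'y+\mu\lambda\phi\phi'.
\]
The degrees and leading coefficients of $F_0$ and $F_1$ determine $\mu\lambda/(\mu-\lambda)^2$, and hence $\mu$ and $\lambda$. Then $\phi=(\mu-\lambda)F_0/(\mu\lambda F_1)$ is determined as well, and it lies in $K[x]$.

Conversely, if $F$ has one of these two forms, direct substitution shows that the stated $H$ is a first integral. By the uniqueness just shown, it is the generator found above.
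\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:centralizer}.

\end{document}
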